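\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,paralist,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\syncplan}{\textup{\textsc{Synchronized Planarity}}\xspace}
\newcommand{\opD}{\textup{\texttt{Detach}}\xspace}
\newcommand{\opS}{\textup{\texttt{Stretch}}\xspace}
\newcommand{\opB}{\textup{\texttt{Bypass}}\xspace}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\topic}[1]{\smallskip\noindent\textbf{#1}}

\title{Synchronized Planarity via Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \syncplan asks for a planar embedding of a multi-graph in which prescribed
  vertices order their edges consistently. Bläsius, Fink, and Rutter solved it
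  in $O(m^2)$ time, and thereby obtained a quadratic algorithm for
  \textsc{Clustered Planarity}. We give a short, self-contained proof of their
  theorem. It uses no PQ-trees, no SPQR-trees, and no planarity test. Each step
  of the algorithm is read off an arbitrary spanning tree, and the running time
  follows by counting degrees.
\end{abstract}

\section{Introduction}

A crossing-free drawing of a graph gives each vertex a \emph{rotation}, the
cyclic order in which its edges leave it. Many constrained planarity problems
require the rotations of different vertices to fit together. In
\textsc{Clustered Planarity}, for example, the edges that cross the boundary of
a cluster must reach it in the same order from both sides.

Bläsius, Fink, and Rutter~\cite{BFR} captured such requirements in the problem
\syncplan. It has two kinds of constraints. A \emph{pipe} forces two vertices to
have opposite rotations under a given bijection between their edges, and no
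vertex is in two pipes. A \emph{Q-constraint} prescribes the rotations of a set
of vertices up to reversing all of them at once. The main theorem
of~\cite{BFR} says that instances with $m$ edges can be solved in $O(m^2)$ time.
We prove this theorem, including the construction of an embedding, with graph
traversals as the only algorithmic tool.

\subsection{Technical Contribution}

The algorithm of~\cite{BFR} computes \emph{all} rotations that planarity allows
at an end $u$ of a pipe, provided $u$ is not a cut-vertex. It stores them in a
PQ-tree, which it obtains from the triconnected components. Our main observation
is that \emph{one} restriction is enough to make progress, and that any spanning
tree reveals one.

Replace $u$ by one leaf per incident edge and take a spanning tree of its
component. If some tree edge has at least two of these leaves on each side, then
the edges on one side are consecutive around $u$ in every planar embedding, and
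we can split the pipe in two. If not, the paths from all these leaves meet in a
single vertex $w$. When $u$ has maximum degree, they use up all edges of $w$.
Then either two of the paths are connected elsewhere, which again makes two
edges consecutive, or the component consists of independent strands between $u$
and $w$, and both vertices can be deleted. This is Lemma~\ref{lem:tree}.

Our second simplification concerns the running time. Resolving a pipe between
two cut-vertices enlarges the instance, and~\cite{BFR} pays for this with a
weighted potential. After a preprocessing step, however, such a pipe only
appears when $u$ and $w$ are deleted as above. If we resolve it on the spot, it
adds exactly as many edges as were just removed. The whole graph therefore keeps
linear size, and the plain sum $\sum_v\max\{\deg(v)-3,0\}$ falls in every round.

We end with a graph of maximum degree~3 and linear size. So we can afford to
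write down one parity equation for each pair of edges outside a spanning tree,
and these equations describe all planar embeddings.

\subsection{Related Work}

Carmesin~\cite{Car} studied the synchronization of rotations in order to embed
2-complexes in 3-space, and outlined a quadratic algorithm. Building on his
ideas, Fulek and Tóth~\cite{FT} solved the equivalent problem \textsc{Atomic
Embeddability}, and hence \textsc{Clustered Planarity}, in polynomial time. Both
works rest on the decomposition of graphs at 2-separators, as does~\cite{BFR}.
Fink and Rutter improved the bound of~\cite{BFR} to $O(m\Delta)$, where $\Delta$
is the maximum pipe degree, by maintaining SPQR-trees dynamically~\cite{FR1}.
They also gave an implementation based on PC-trees~\cite{FR2}. The recent
algorithm for \textsc{2-SEFE} by Fink, Pfretzschner, and Rutter~\cite{FPR}
extends the operations of~\cite{BFR} and uses both kinds of trees.

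Our three operations are taken or adapted from~\cite{BFR,Car,FT}. In particular,
the treatment of cut-vertices is theirs, and so is the idea of working at a
vertex of maximum degree. Expressing planarity by parity conditions is
classical; see the left-right criterion~\cite{dFR} and the Hanani--Tutte
approach~\cite{Sch}. What we add is Lemma~\ref{lem:tree} and the way the
operations are scheduled and counted. Section~\ref{sec:comparison} gives the
details. Our proof of the main theorem relies on no result of these papers.

\section{Preliminaries}

Graphs may have parallel edges and loops, which form cycles of length two and
one. An edge consists of two \emph{darts}, one at each end. We write $D(v)$ for
the set of darts at $v$, so $\deg(v)=|D(v)|$. As in~\cite{BFR}, we assume that
there are no isolated vertices.

\topic{Cyclic Orders and Rotation Systems.}
For an order $\sigma$, let $\rev\sigma$ be its reversal and $\sigma|_A$ its
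restriction to $A$. Disjoint sets $A,B$ \emph{alternate} in a cyclic order if it
has a subsequence $a,b,a',b'$ with $a,a'\in A$ and $b,b'\in B$. A set is an
\emph{interval} if it does not alternate with its complement. A partition is
\emph{non-crossing} if no two of its cells alternate.

A \emph{rotation system} $R$ assigns a cyclic order $R(v)$ of $D(v)$ to each
vertex $v$. It is \emph{planar} if these are the counter-clockwise orders of
some crossing-free drawing. Any face of such a drawing can be made the outer
face. Contracting a non-loop edge with darts $a,b$ merges the rotations
$\langle\alpha,a\rangle$ and $\langle\beta,b\rangle$ of its ends into
$\langle\alpha,\beta\rangle$. We use three elementary facts.
\begin{compactenum}[(F1)]
\item Deleting edges preserves planarity of a rotation system. Contracting a
  non-loop edge preserves both planarity and non-planarity.
\item If two distinct cycles have only the vertex $v$ in common, then their
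  pairs of darts at $v$ do not alternate in any planar rotation system. This is
  the Jordan curve theorem.
\item A rotation system of two vertices joined by parallel edges is planar if
  and only if the two vertices order these edges oppositely.
\end{compactenum}

\topic{The Synchronized Planarity Problem.}
An instance is a graph $G$ whose vertices are divided into \emph{P-vertices} and
\emph{Q-vertices}, with the following constraints. The Q-vertices are
partitioned into cells, and each Q-vertex $q$ has a reference rotation
$\psi(q)$. A \emph{pipe} $(u,v,\varphi)$ consists of two distinct P-vertices and
a bijection $\varphi\colon D(u)\to D(v)$. It is the same pipe as
$(v,u,\varphi^{-1})$, and its \emph{degree} is $\deg(u)$. A vertex belongs to at
most one pipe, and is called \emph{matched} if it belongs to one. The task is to
find a \emph{valid} rotation system, that is, a planar rotation system $R$ such
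that
\begin{compactitem}
\item $R(v)=\rev{\varphi(R(u))}$ for each pipe $(u,v,\varphi)$, and
\item in each cell, either $R(q)=\psi(q)$ for all $q$ or $R(q)=\rev{\psi(q)}$
  for all $q$,
\end{compactitem}
or to report that there is none. Two instances are \emph{equivalent} if both or
neither have a valid rotation system.

\topic{Branches and Cut-Vertices.}
Two darts at $v$ are in the same \emph{branch} if they lie on a common cycle,
that is, if they form a loop or lead into the same component of $G-v$. The
branches partition $D(v)$. We call $v$ a \emph{block-vertex} if it has only one
branch, and a \emph{cut-vertex} otherwise. \emph{Separating} $v$ means replacing
it by one vertex $v_A$ for each branch $A$, with $D(v_A)=A$. The vertices $v_A$
lie in different components, and no cycle is created or destroyed. Hence each
$v_A$ is a block-vertex, and the branches at all other vertices stay the same.

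\begin{lemma}\label{lem:separate}
  Let $R'$ arise from $R$ by separating $v$ and setting $R'(v_A)=R(v)|_A$. Then
  $R$ is planar if and only if $R'$ is planar and the branches at $v$ are
  non-crossing in $R(v)$.
\end{lemma}
\begin{proof}
  The two conditions are necessary by (F1) and (F2). For the converse, we use
  induction on the number of branches. A non-crossing partition has a cell $A$
  that is an interval. By induction, draw $G$ without the part attached to $v$
  through $A$. Draw the component of $v_A$ so that the corner between the last
  and the first dart of $A$ lies in the outer face. Then shrink it into the
  corner at $v$ where $A$ belongs.
\end{proof}

\topic{Pairs of Partitions.}
Let $\mathcal A$ and $\mathcal B$ be partitions of a set $D$. The bipartite
graph $H(\mathcal A,\mathcal B)$ has vertices $x_A$ for $A\in\mathcal A$ and
$y_B$ for $B\in\mathcal B$. Its edge set is $D$, where $e\in A\cap B$ joins
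$x_A$ to $y_B$. The next lemma is a reformulation of~\cite[Lemma~2]{BFR}.

\begin{lemma}\label{lem:bipartite}
  A rotation system $S$ of $H=H(\mathcal A,\mathcal B)$ is planar if and only if
  $D$ has a cyclic order $\sigma$ in which $\mathcal A$ and $\mathcal B$ are
  both non-crossing and for which $S(x_A)=\rev\sigma|_A$ and $S(y_B)=\sigma|_B$
  for all $A,B$. Given a planar $S$, we can find $\sigma$ in linear time.
\end{lemma}
\begin{proof}
  Given $\sigma$, place the elements of $D$ on a circle in this
  counter-clockwise order. As the partitions are non-crossing, we can connect
  the cells of $\mathcal B$ by disjoint stars inside the circle, and those of
  $\mathcal A$ by disjoint stars outside. This draws $H$ with rotation system
  $S$.

  Conversely, take a drawing with rotation system $S$. We may assume that $H$ is
  connected, since the orders found for its components can be concatenated. Put
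  a new vertex into each face and join it, within the face, to each $y_B$ on the
  boundary. The new vertices of two faces that share an edge are both joined to
  the $y$-end of that edge. So the new edges form a connected graph that
  contains every $y_B$. A thin neighborhood of a spanning tree of this graph is
  a disk whose boundary crosses each edge of $H$ exactly once. The boundary cuts
  $H$ into disjoint stars, with the centers $y_B$ inside and the centers $x_A$
  outside. Hence the counter-clockwise order $\sigma$ of the crossings is as
  required. We compute it by tracing the faces and walking around the tree.
\end{proof}

\section{Solving Synchronized Planarity}

\subsection{High-Level Algorithm}

An instance is \emph{normal} if every vertex of degree at least~4 is matched and
every pipe has at least one end that is a block-vertex. We first make the input
normal. As long as the maximum degree $d$ is at least~4, we then perform the
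following \emph{round}, whose terms are defined below.
\begin{quote}
  Choose a pipe of degree $d$ and an end $u$ of it that is a block-vertex. Use
  Lemma~\ref{lem:tree} to find a forced interval at $u$ or a bundle with pole
  $u$. In the first case, apply \opS. In the second case, apply \opB, and if
  this creates a pipe between two cut-vertices, apply \opD to that pipe.
\end{quote}
Finally, we solve the remaining \emph{subcubic} instance, in which all degrees
are at most~3.

We call an operation \emph{safe} if it yields an equivalent instance in linear
time, a valid rotation system of the result can be converted back in linear
time, and every block-vertex that it does not remove remains a block-vertex.

\subsection{The Detach Operation}

This operation applies to any pipe $(u,v,\varphi)$. Using $\varphi$, we identify
$D(u)$ and $D(v)$ with one set $D$. Let $\mathcal A$ and $\mathcal B$ be its
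partitions into the branches at $u$ and at $v$. \opD separates $u$ and $v$ and
adds a disjoint copy of $H=H(\mathcal A,\mathcal B)$ to the graph. It replaces
the pipe by pipes between $u_A$ and $x_A$ for $A\in\mathcal A$ and between $v_B$
and $y_B$ for $B\in\mathcal B$, whose bijections are the identities on $A$ and
$B$. All new vertices are matched, and each new pipe has a block-vertex $u_A$ or
$v_B$ as an end.

\begin{lemma}\label{lem:detach}
  \opD is safe.
\end{lemma}
\begin{proof}
  Let $G^\circ$ be $G$ with $u$ and $v$ separated. Apply
  Lemma~\ref{lem:separate} to $u$ and then to $v$. It shows that a planar
  rotation system of $G$ that satisfies the pipe amounts to a planar rotation
  system $R^\circ$ of $G^\circ$ together with a cyclic order $\sigma$ of $D$,
  the rotation of $u$, such that
  \[
    \mathcal A \text{ and } \mathcal B \text{ are non-crossing in } \sigma,
    \qquad R^\circ(u_A)=\sigma|_A, \qquad R^\circ(v_B)=\rev\sigma|_B
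    \qquad\text{for all } A,B.
  \]
  By Lemma~\ref{lem:bipartite}, such a $\sigma$ exists, and can be found in
  linear time, exactly if $H$ is planar with the rotations $\rev{R^\circ(u_A)}$
  at $x_A$ and $\rev{R^\circ(v_B)}$ at $y_B$. These are the rotations that the
  new pipes demand. The other constraints and the branches at the other vertices
  are unchanged.
\end{proof}

\subsection{The Stretch Operation}

A set $A\subset D(u)$ is a \emph{forced interval} if $2\le|A|\le\deg(u)-2$ and
$A$ is an interval of $R(u)$ for every planar $R$. \emph{Expanding} $u$ along
$A$ means replacing it by two vertices $u_1,u_2$ joined by a new edge, where
$u_1$ receives the darts in $A$ and $u_2$ receives the others.

Let $(u,v,\varphi)$ be a pipe such that $u$ is a block-vertex with a forced
interval $A$. \opS expands $u$ along $A$ and $v$ along $\varphi(A)$. It replaces
the pipe by pipes between $u_i$ and $v_i$ for $i=1,2$. Their bijections agree
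with $\varphi$ on the old darts and map the new dart to the new dart.

\begin{lemma}\label{lem:stretch}
  \opS is safe, and $u_1$ and $u_2$ are block-vertices.
\end{lemma}
\begin{proof}
  Identify darts via $\varphi$ and write $*$ for each new dart. The new pipes
  are satisfied exactly if the rotations of $u_1,u_2,v_1,v_2$ have the form
  $\langle\alpha,*\rangle$, $\langle\beta,*\rangle$,
  $\langle\rev\alpha,*\rangle$, $\langle\rev\beta,*\rangle$. Contracting the two
  new edges gives $\langle\alpha,\beta\rangle$ at $u$ and its reversal at $v$.
  By (F1), the valid rotation systems of the new instance thus correspond to
  those of the old instance in which $A$ is an interval. As $A$ is forced, these
  are all of them.

  Every cycle survives an expansion, possibly with the new edge inserted, so
  block-vertices remain block-vertices. Finally, $u$ has no loop and all its
  neighbors lie in one component of $G-u$. This component stays connected when
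  $v$ is expanded, and both $u_1$ and $u_2$ have a neighbor in it. So deleting
  either of them leaves its neighbors connected.
\end{proof}

\subsection{The Bypass Operation}

A component of $G$ is a \emph{bundle} with \emph{poles} $u\ne w$ if it is the
union of $d\ge4$ connected subgraphs, its \emph{strands}, such that any two
strands share only the vertices $u$ and $w$, and each strand has exactly one
dart at $u$ and one at $w$. The strands define a bijection
$\delta\colon D(u)\to D(w)$.

\opB applies to a bundle whose poles are both matched. It deletes $u$ and $w$
with their darts. A strand that is a single edge disappears. In each other
strand, two darts have lost their other half, and we join them into a
\emph{closing edge}. The resulting graph $G'$ has $d$ fewer edges, and all its
vertices keep their darts. The pipes at the poles are treated as follows.
\begin{compactenum}[(i)]
\item If they are two pipes $(v,u,\varphi)$ and $(w,v',\varphi')$, we replace
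  them by $(v,v',\varphi'\circ\delta\circ\varphi)$.
\item If there is a single pipe $(u,w,\varphi)$, let
  $\pi=\delta^{-1}\circ\varphi$. If all cycles of the permutation $\pi$ have
  equal length, we drop the pipe. Otherwise, we reject the instance.
\end{compactenum}

\begin{lemma}\label{lem:bypass}
  \opB rejects only instances without a valid rotation system, and is safe
  otherwise.
\end{lemma}
\begin{proof}
  We claim that a rotation system $R$ of $G$ is planar if and only if its
  restriction to $G'$ is planar and
  \begin{equation}\label{eq:poles}
    R(w)=\rev{\delta(R(u))}.
  \end{equation}
  Let $R$ be planar. Deletions and contractions reduce each strand to a single
  edge $uw$, so \eqref{eq:poles} follows from (F1) and (F3). A closed strand is
  planar by (F1), since its closing edge can be obtained by contracting a path
  that runs through $u$, another strand, and $w$. Conversely, by
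  \eqref{eq:poles} and (F3), we can draw $d$ parallel edges with the rotations
  $R(u)$ and $R(w)$. Draw each closed strand with its closing edge on the outer
  face, cut that edge open, and substitute the result for the corresponding
  parallel edge. This proves the claim.

  It remains to see when $R(u)$ and $R(w)$ can be chosen to satisfy
  \eqref{eq:poles} and the pipes at the poles. In case~(i), these three
  conditions determine $R(u)$, $R(w)$, and $R(v')$ in turn from $R(v)$, with one
  reversal each. They can therefore be met exactly if the new pipe is satisfied.

  In case~(ii), we need a cyclic order $R(u)$ with $\pi(R(u))=R(u)$. A
  permutation that preserves a cyclic order shifts it by a fixed number of
  positions, so its cycles have equal length. Conversely, if all cycles have
  length $\ell$ and $\alpha$ lists one element from each, then $\pi$ preserves
  $\langle\alpha,\pi(\alpha),\dots,\pi^{\ell-1}(\alpha)\rangle$.

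  Finally, a cycle that leaves a strand does so through both poles and can be
  rerouted over the closing edge. So block-vertices remain block-vertices.
\end{proof}

\subsection{Spanning Trees and Subcubic Instances}

We now show that a round can always be carried out, and that the instance left
at the end is easy. Both proofs inspect an arbitrary spanning tree.

\begin{lemma}\label{lem:tree}
  Let $G$ have maximum degree $d\ge4$, and let $u$ be a block-vertex of degree
  $d$. In linear time, we can find a forced interval at $u$ or a bundle with
  pole $u$.
\end{lemma}
\begin{proof}
  In the component of $u$, replace $u$ by $d$ leaves, one for each dart in
  $D(u)$, and call them \emph{terminals}. The resulting graph $K$ is connected,
  as $u$ is a block-vertex. Suppose that two vertex-disjoint connected subgraphs
  of $K$ together contain all terminals, and each contains at least two. Then
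  the terminals in either subgraph form a forced interval. Indeed, two
  alternating pairs would be joined by disjoint paths in $K$, which form two
  cycles in $G$ that violate (F2).

  Take a spanning tree $T$ of $K$ and root it at a terminal. Let $w$ be a
  deepest vertex whose subtree contains at least two terminals. It is not a
  terminal, since the root's only child has $d-1$ terminals in its subtree and
  the other terminals have no children. If the subtree of $w$ contains at most
  $d-2$ terminals, then this subtree and the rest of $T$ give a forced interval.

  Otherwise, it contains all terminals except the root. By the choice of $w$,
  the $d$ terminals then lie in distinct components of $T-w$. Since
  $\deg(w)\le d$, there are no further components, and all edges at $w$ belong
  to $T$. If an edge of $K$ joins two of these components, then their two
  terminals form a forced interval, because the other $d-2\ge2$ components are
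  connected through $w$. If there is no such edge, then each component together
  with $w$ induces a strand of a bundle with poles $u$ and $w$.
\end{proof}

\begin{lemma}\label{lem:cubic}
  A subcubic instance with $m$ edges can be solved in $O(m^2)$ time.
\end{lemma}
\begin{proof}
  A vertex of degree at most~2 has only one rotation. A vertex $v$ of degree~3
  has two mutually reverse rotations, which we encode by a bit $s_v$. We express
  validity by equations of the form $s_x+s_y=c \pmod 2$. A pipe of degree~3 is
  one such equation. A cell of Q-vertices is a chain of such equations through
  its vertices of degree~3.

  For planarity, consider one component and a spanning tree $T$ of it.
  Contracting $T$ turns the non-tree edges into loops at a single vertex. By
  (F1) and Lemma~\ref{lem:separate}, the rotation system of the component is
  planar if and only if no two of these loops alternate.

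  Fix a non-tree edge $e$ and orient the cycle $C$ in $T+e$. A vertex $x$ of $C$
  has at most one dart that is not on $C$. The bit $s_x$ decides whether this
  \emph{spare} dart points to the left or to the right of $C$. Let $f$ be
  another non-tree edge, with darts $a$ and $b$. Following $T$ from $a$ towards
  $C$, we arrive at a vertex $x(a)$ of $C$ through its spare dart, which may be
  $a$ itself. When $T$ is contracted, $C$ becomes the loop $e$, and $a$ ends up
  on the side to which this spare dart points. Hence $e$ and $f$ do not
  alternate if and only if the spare darts of $x(a)$ and $x(b)$ point to the
  same side. This is an equation $s_{x(a)}+s_{x(b)}=c$.

  For each $e$, one traversal of $T$ starting from $C$ finds $x(a)$ for all
  darts $a$. So we obtain all equations in $O(m^2)$ time. To solve them, we
  repeatedly set an unassigned bit to~0 and propagate its value along the
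  equations. This finds a solution or a contradiction in time linear in the size
  of the system.
\end{proof}

\subsection{Reaching a Subcubic Instance}

It remains to make the input normal and to count the rounds.

\begin{lemma}\label{lem:normal}
  An instance with $m$ edges can be turned into an equivalent normal instance
  with at most $6m$ edges in $O(m^2)$ time. A valid rotation system can be
  converted back in the same time.
\end{lemma}
\begin{proof}
  While a Q-vertex $q$ has degree at least~4, expand it along two darts that are
  consecutive in $\psi(q)$. The two new vertices replace $q$ in its cell, and
  get the reference rotations whose contraction is $\psi(q)$. This yields an
  equivalent instance by (F1). Next, join each unmatched P-vertex of degree
  $d\ge4$ by a pipe to the center of a new star $K_{1,d}$ of P-vertices. This
  restricts nothing, as every rotation system of a star is planar. So far we
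  have added at most $\deg(v)$ edges per original vertex $v$, so there are at
  most $3m$ edges.

  Finally, apply \opD once to each pipe that is now present. The result is
  normal by Lemma~\ref{lem:detach}. The number of added edges is the sum of the
  degrees of these pipes, which is at most $3m$.
\end{proof}

The \emph{excess} of a vertex $v$ is $\max\{\deg(v)-3,0\}$.

\begin{lemma}\label{lem:round}
  A round that does not reject keeps the instance normal, adds at most two
  edges, and decreases the total excess.
\end{lemma}
\begin{proof}
  Note that both poles of a bundle in a normal instance are matched, so \opB
  applies to it. All vertices created in a round are matched, and surviving
  matched vertices stay matched. Old pipes keep their block-vertex ends because
  the operations are safe. New pipes from \opS and \opD have such an end, and a
  new pipe from \opB is detached unless it has one. So the instance stays
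  normal.

  \opS adds two edges. It replaces each of two vertices of excess $d-3$ by two
  vertices of total excess $(|A|-2)+(d-|A|-2)=d-4$.

  \opB removes $d$ edges and two vertices of excess $d-3$, and changes no other
  degree. If \opD follows, it adds $d$ edges again. The round as a whole then
  replaces the four vertices $u,w,v,v'$ of degree $d$ by four groups of
  vertices: the pieces of $v$, the pieces of $v'$, and the two sides of $H$. The
  degrees in each group sum to $d$, and each is less than $d$ because $v$ and
  $v'$ are cut-vertices. So a group has excess at most $d-4$ if at most one of
  its degrees exceeds~3, and at most $d-6$ otherwise.
\end{proof}

\begin{theorem}\label{thm:main}
  Given an instance of \syncplan with $m$ edges, we can compute a valid rotation
  system, or determine that none exists, in $O(m^2)$ time.
\end{theorem}
\begin{proof}
  The normal instance from Lemma~\ref{lem:normal} has at most $6m$ edges, and
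  thus total excess at most $12m$. By Lemma~\ref{lem:round}, there are at most
  $12m$ rounds, and the graph never has more than $30m$ edges. It never has
  isolated vertices. By Lemmas~\ref{lem:detach}--\ref{lem:tree}, each round
  therefore takes $O(m)$ time, and it either rejects correctly or yields an
  equivalent instance. Lemma~\ref{lem:cubic} solves the final instance in
  $O(m^2)$ time. If it finds a valid rotation system, we convert it back through
  all rounds and the normalization, again in $O(m^2)$ time.
\end{proof}

\section{Applications}

Bläsius, Fink, and Rutter~\cite[Section~4]{BFR} reduce four problems to
\syncplan in linear time. Their reductions do not depend on how \syncplan is
solved, so Theorem~\ref{thm:main} recovers their bounds.

\begin{corollary}
  For inputs with $n$ vertices and $m$ edges, Atomic Embeddability and Partially
  PQ-constrained Planarity have $O(m^2)$-time algorithms, and Connected SEFE has
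  an $O(n^2)$-time algorithm. Clustered Planarity has an $O((n+c)^2)$-time
  algorithm, where $c$ counts the crossings between edges and cluster
  boundaries.
\end{corollary}

\section{Comparison with the Bläsius--Fink--Rutter Algorithm}
\label{sec:comparison}

Each of our operations has a predecessor.
\begin{compactitem}
\item \opD produces the same instance as \texttt{EncapsulateAndJoin}
  in~\cite{BFR}, which goes back to~\cite{Car,FT}.
\item \opS is the operation of that name in~\cite{FT}, which is based
  on~\cite{Car}. It takes the place of \texttt{PropagatePQ}, and inserts one
  edge where the latter inserts a whole PQ-tree.
\item \opB updates the pipes like two of the three cases of
  \texttt{SimplifyMatching}, and the test on cycle lengths is known
  from~\cite[Lemma~2.2]{BR}. Unlike \texttt{SimplifyMatching}, and similarly to
  the contractions in~\cite{Car,FT}, it also removes the poles.
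\end{compactitem}

\smallskip
The savings are in finding the operations, counting them, and finishing. To find
an operation, \cite{BFR} uses the linear-time decomposition into triconnected
components~\cite{GM,HT}, the description of all planar embeddings by this
decomposition, and its translation into PQ-trees~\cite{BR,BL}.
Lemma~\ref{lem:tree} replaces all three. It does not even require the graph to
be planar, so planarity is never tested along the way.

To count the operations, \cite{BFR} weights each pipe according to the types of
its ends, and bounds the growth of the vertex set and of each component in terms
of the drop in potential. This gives a bound of $O(m^2)$ on the size of the
final instance, which must then be solved in linear time. That is done with
wheel gadgets, planar embeddings of the triconnected components, and 2-SAT. Here
the size stays linear by Lemma~\ref{lem:round}, so the direct method of
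Lemma~\ref{lem:cubic} is fast enough.

The price is some flexibility. The operations of~\cite{BFR} may be applied in
any order, whereas we always work at a vertex of maximum degree. We also do not
obtain the refined $O(m\Delta)$ bound of~\cite{FR1}.

\section{Conclusion}

The quadratic bound for \syncplan needs no structure theory of planar
embeddings. At a block-vertex of maximum degree, any spanning tree shows how to
split a pipe or how to bypass a bundle. Linearly many such steps lead to a
subcubic graph of linear size, where spanning trees turn the problem into a
system of parity equations.

\end{document}
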